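\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{lemma}{Lemma}
\newtheorem*{rlemma}{Replacement Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Standing waves for potentials of fast growth]{A replacement lemma for gradient systems and standing waves for potentials of fast growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bistable gradient system on a periodic domain we obtain a minimizing standing wave with no upper bound on the potential $W$. The wave is a classical solution outside a compact set of zero capacity. In every dimension this set is empty if $W(u)\le Ce^{C|u|^2}$, and more generally under an integral condition on $\log W$. Examples show that the exponent $2$ and the dimension of the singular set are optimal in every dimension. The main tool is a replacement lemma that evaluates the potential at new points only within a bounded set.
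\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the gradient system
\begin{equation}\label{system}
\Delta u=W_u(u),\qquad u:\Omega\subset\R^n\to\R^m,\quad n\ge2,
\end{equation}
for a potential $W\in C^2(\R^m)$, and with its energy
\[ J_A(u)=\int_A\Big(\frac12|\nabla u|^2+W(u)\Big)\dd x . \]
The potential has two wells, which may be arbitrarily degenerate.

\begin{hypothesis}\label{h1}
$W\ge0$, and $W$ vanishes at exactly two points $a_-$ and $a_+$.
\end{hypothesis}

At infinity we only ask that $W$ does not decay too quickly.

\begin{hypothesis}\label{h2}
The function $\underline W(r):=\min_{|z|=r}W(z)$ satisfies $\int_0^\infty\sqrt{\underline W(r)}\dd r=\infty$.
\end{hypothesis}

Points of $\R^n$ are written $x=(s,y)\in\R\times\R^{n-1}$.

\begin{hypothesis}\label{h3}
$\Omega$ is a connected open set of class $C^2$, bounded in $y$ and invariant under $s\mapsto s\pm L$ for some $L>0$.
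\end{hypothesis}

A \emph{standing wave} is a solution of
\begin{equation}\label{bvp}
\begin{cases}
\Delta u=W_u(u), &\text{in }\Omega,\\
\partial u/\partial n=0, &\text{on }\partial\Omega,\\
u(s,y)\to a_\pm, &\text{as }s\to\pm\infty,\text{ uniformly in }y.
\end{cases}
\end{equation}
Let $\cA$ be the class of $u\in W^{1,2}_{\rm loc}(\overline\Omega;\R^m)$ with $J_\Omega(u)<\infty$ and
\[ \lim_{t\to\pm\infty}\int_{\Omega\cap\{|s-t|<L\}}|u-a_\pm|^2\dd x=0 . \]
The \emph{singular set} $\Sigma$ of a map $u$ consists of the points of $\overline\Omega$ near which $u$ is not essentially bounded. We measure the growth of $W$ by
\[ \Phi(r):=\log\Big(e+\max_{|z|\le r}W(z)\Big). \]

\begin{theorem}\label{main}
Under Hypotheses \ref{h1}--\ref{h3}, $J_\Omega$ has a minimizer in $\cA$, and every minimizer $u$ has the following properties.
\begin{enumerate}
\item $\Sigma$ is compact and has zero $W^{1,2}$-capacity, so its Hausdorff dimension is at most $n-2$. Outside $\Sigma$, $u$ is a classical solution of \eqref{bvp}.
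\item $\Sigma$ is empty, so that $u$ is a bounded classical solution of \eqref{bvp}, if
\begin{equation}\label{G}
\int_1^\infty\frac{r\dd r}{\Phi(r)}=\infty. \tag{G}
\end{equation}
\item If $D^2W(a_+)$ is positive definite, then $|u(s,y)-a_+|\le Ke^{-ks}$ for large $s$, with $k,K>0$. The same holds at $a_-$.
\end{enumerate}
\end{theorem}

Condition \eqref{G} does not depend on $n$ and involves no derivative of $W$. It holds for every polynomial, and whenever $W(z)\le\exp(C|z|^2\log|z|)$ for large $|z|$. The next result shows that the exponent $2$ here, and the dimension $n-2$ in (1), cannot be improved.

\begin{theorem}\label{example}
Let $n\ge2$, $p>2$ and $\Omega=\{|y|<2+\sin s\}$. There is $W\in C^\infty(\R^3)$ satisfying Hypothesis \ref{h1}, with nondegenerate wells and
\[ \liminf_{|z|\to\infty}W(z)>0,\qquad W(z)\le Ce^{|z|^p}, \]
such that every minimizer of $J_\Omega$ in $\cA$ is unbounded. For $n\ge3$ its singular set contains an $(n-2)$-dimensional sphere.
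\end{theorem}

Alikakos and Fusco \cite{af} solved \eqref{bvp} under three further assumptions: $W$ increases along rays near $a_\pm$, some cross section of $\Omega$ is connected, and
\begin{equation}\label{AF}
W(tz)\ge W(z)\quad\text{for }t\ge1,\ |z|=M,
\end{equation}
where the sphere $|z|=M$ encloses the wells. Their theorem is contained in Theorem \ref{main}, because \eqref{AF} implies Hypothesis \ref{h2} and $|u|\le M$ (see the remark ending Section \ref{s:removing}). The closest later work is that of Byeon, Montecchiari and Rabinowitz \cite{bmr}. They dispense with monotonicity near the wells and also allow potentials depending on $x$, which we do not consider. They assume $\liminf_{|z|\to\infty}W>0$, together with either a polynomial bound on $W_u$, subcritical if $n\ge3$, or a geometric condition playing the role of \eqref{AF}. Hypothesis \ref{h2} is the condition found for $u''=W_u(u)$ by Sourdis \cite{sourdis} and by Monteil and Santambrogio \cite{ms}. Limits at infinity of finite-energy maps on cylinders are studied in \cite{im}.

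Existence of a minimizer follows from a familiar compactness argument (cf.\ \cite{rab,bmr}). The difficulty is to bound it. Without \eqref{AF} there is no truncation, and for fast-growing $W$ a linear interpolation may have infinite energy. In place of the Cut-Off Lemma of \cite{af} we use a version of the construction of Luckhaus \cite{luck}, within the blow-up scheme known from harmonic maps \cite{su,luck}. Contreras and Lamy \cite{cl} have applied that scheme to energies with a potential, under an $L^\infty$ bound or a polynomial growth condition. Our argument is local and gives the following result, which makes no reference to wells.

\begin{theorem}\label{local}
Let $W:\R^m\to[0,\infty)$ be continuous and $A\subset\R^n$ open. Let $u\in W^{1,2}(A;\R^m)$ have finite energy and minimize $J_A$ for its Dirichlet values. Then $u$ is locally bounded outside a relatively closed set of zero capacity, and this set is empty if \eqref{G} holds.

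Conversely, let $n\ge7$ and let $\Phi_0:[0,\infty)\to[1,\infty)$ be nondecreasing with $\int_1^\infty r\dd r/\Phi_0(r)<\infty$. Then there is $W\in C^\infty(\R^{n+1})$, with $0\le W(z)\le Ce^{\Phi_0(|z|)}$, which has a minimizer in a ball that is unbounded at the center.
\end{theorem}

Two questions are left open. We prove the exact optimality of \eqref{G}, as opposed to that of the exponent $2$, only for the local problem and $n\ge7$. Also, Theorem \ref{example} concerns minimizers: we do not know whether Hypotheses \ref{h1}--\ref{h3} alone always yield a classical, possibly non-minimizing, standing wave.

Section \ref{s:lemma} contains the Replacement Lemma and the resulting pointwise estimate. The minimizer is found in Section \ref{s:var}, and its singular set is treated in Section \ref{s:removing}. The examples are in Section \ref{s:examples}.

\section{The Replacement Lemma}\label{s:lemma}

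In this section potentials are merely continuous and nonnegative, and constants depend only on $n$ and $m$. Balls $B_r$ are centered at the origin, and $u_B$ is the mean of $u$ over $B$.

\subsection{The lemma}
For a potential $V$ put $e(w)=\frac12|\nabla w|^2+V(w)$.

\begin{rlemma}
Let $u,\phi\in W^{1,2}(B_1;\R^m)$ have finite energy, let $0<\rho<\rho+\ell<1$, and let $S=B_{\rho+\ell}\setminus B_\rho$. There is $w\in W^{1,2}(B_1;\R^m)$, equal to $\phi$ in $B_\rho$ and to $u$ outside $B_{\rho+\ell}$, such that
\[ \int_Se(w)\le C\int_S\big(e(u)+e(\phi)+\ell^{-2}|u-\phi|^2\big)+C\max_{|z|\le K}V(z), \]
where $K=C\ell^{-n/2}(\|u\|_{W^{1,2}}+\|\phi\|_{W^{1,2}})$.
\end{rlemma}

\begin{proof}
\emph{Step 1.} Take a grid of closed cubes of side $\eta=\ell/(3\sqrt n)$. Call a cube \emph{inner} if it meets $\overline B_\rho$, \emph{outer} if it is not contained in $B_{\rho+\ell}$, and \emph{middle} otherwise. Inner cubes do not touch outer ones, and middle cubes lie in $S$. For almost every translate of the grid, $u$ and $\phi$ are of class $W^{1,2}$ on all faces of positive dimension of the middle cubes, with compatible traces. Averaging over the translates, we can also arrange that
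\begin{equation}\label{grid}
\sum_{F}\eta^{n-\dim F}\int_Fg\le C\int_Sg,
\end{equation}
where $F$ runs over these faces, both for $g=g_1:=e(u)+e(\phi)+\ell^{-2}|u-\phi|^2$ and for $g=|u|^2+|\phi|^2+|\nabla u|^2+|\nabla\phi|^2$. On an edge $F$ we have
\begin{equation}\label{edge}
\sup_F|f|^2\le C\int_F\big(\eta^{-1}|f|^2+\eta|\nabla f|^2\big).
\end{equation}
Hence $|u|,|\phi|\le K$ on all edges of middle cubes.

\emph{Step 2.} Put $w=\phi$ on inner cubes and $w=u$ on outer cubes. On the remaining faces $F$ we define $w$ by induction on $j=\dim F$. Gradients on faces are tangential.

At a vertex put $w=u$. On an edge interpolate linearly. Then $|w|\le K$ on all edges of middle cubes, and \eqref{edge} with $f=u-\phi$ gives $\int_F|\nabla w|^2\le C\int_Fg_1$.

If $j=2$, give $w$ at the center of $F$ the mean of its values on $\partial F$, and extend linearly along rays. Then $|w|\le K$ on $F$, and $\int_F|\nabla w|^2\le C\eta\int_{\partial F}|\nabla w|^2$.

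If $j\ge3$, extend $w$ from $\partial F$ so that it is constant on rays from the center. This creates no new values. Since $j\ge3$, we have $w\in W^{1,2}(F)$ and $\int_Fe(w)\le C\eta\int_{\partial F}e(w)$.

By induction, each middle cube $P$ satisfies
\[ \int_Pe(w)\le C\sum_{F\subset P,\ \dim F\ge1}\eta^{n-\dim F}\int_Fg_1+C\eta^n\max_{|z|\le K}V. \]
Sum over $P$ and use \eqref{grid}. On the rest of $S$ we have $e(w)\le g_1$.
\end{proof}

\subsection{A pointwise estimate}

\begin{lemma}\label{decay}
There are $\tau\in(0,\frac14)$ and $\varepsilon,K_1>0$ with the following property. Suppose that $V\le\varepsilon$ on $\{|z|\le K_1\}$, that $u_{B_1}=0$ and $\int_{B_1}e(u)\le1$, and that $\int_Be(u)\le(1+\varepsilon)\int_Be(w)$ for all balls $B\subset B_1$ and all $w\in u+W_0^{1,2}(B)$. Then $\tau^{2-n}\int_{B_\tau}e(u)\le\frac14$.
\end{lemma}

\begin{proof}
Fix $\tau$ with $2^n\tau^2<\frac14$. Suppose that $V_k,u_k$ violate the statement with $\varepsilon=1/k$ and $K_1=k$. Along a subsequence, $u_k\to u$ weakly in $W^{1,2}$ and strongly in $L^2$, and the energy densities converge weakly to a measure $\nu\ge\frac12|\nabla u|^2\dd x$ with $\nu(B_1)\le1$. Choose $\rho\in(\frac12,1)$ with $\nu(\partial B_\rho)=0$.

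For $\phi\in C^\infty(\overline B_1)$, compare $u_k$ with the map given by the Replacement Lemma. The radius $K$ stays bounded as $k\to\infty$, and $V_k\to0$ locally uniformly. Therefore
\[ \nu(B_\rho)\le\frac12\int_{B_\rho}|\nabla\phi|^2+C\nu(\overline S)+C\int_S\big(|\nabla\phi|^2+\ell^{-2}|u-\phi|^2\big). \]
Let $\tilde u$ be harmonic in $B_\rho$ and equal to $u$ elsewhere. Letting $\phi\to\tilde u$ in $W^{1,2}$, and then $\ell\to0$, we get $\nu(B_\rho)\le\frac12\int_{B_\rho}|\nabla\tilde u|^2$. So in $B_\rho$ the map $u$ is harmonic and $\nu=\frac12|\nabla u|^2\dd x$. As $|\nabla u|^2$ is subharmonic, $\tau^{2-n}\nu(\overline B_\tau)\le\tau^{2-n}(\tau/\rho)^n<\frac14$, a contradiction.
\end{proof}

To treat interior and boundary points together, we call a map $u\in W^{1,2}(B_R;\R^m)$ of finite energy a \emph{$\Lambda$-minimizer} if
\[ J_B(u)\le(1+\Lambda r)J_B(w)\quad\text{for all }r\le R,\text{ all balls }B\subset B_r,\text{ and all }w\in u+W^{1,2}_0(B). \]

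\begin{proposition}\label{pointwise}
There are $\varepsilon_0,K_0>0$ such that the following holds. Let $u$ be a $\Lambda$-minimizer in $B_r$, with $\Lambda r\le\varepsilon_0$, and suppose that for some $\alpha>0$
\[ r^{2-n}J_{B_r}(u)\le\alpha^2,\qquad r^2\max_{|z-u_{B_r}|\le K_0\alpha}W(z)\le\varepsilon_0\alpha^2 . \]
Then $|u-u_{B_r}|\le K_0\alpha$ a.e.\ in $B_{r/2}$.
\end{proposition}

Note that $\alpha$ need not be small.

\begin{proof}
Let $x\in B_{r/2}$ be a Lebesgue point. Put $r_j=\tau^jr/2$, $B^j=B_{r_j}(x)$ and $\alpha_j=2^{n/2-j}\alpha$. We claim that $r_j^{2-n}J_{B^j}(u)\le\alpha_j^2$ for all $j\ge0$. This is clear for $j=0$. If it holds up to $j$, Poincar\'e's inequality gives $|u_{B^j}-u_{B_r}|\le C_1\alpha$, with $C_1$ independent of $j$. Take $K_0=C_1+2^{n/2}K_1$ and $\varepsilon_0=\varepsilon$. Since $r_j/\alpha_j\le r/\alpha$, Lemma \ref{decay} applies to
\[ \alpha_j^{-1}\big(u(x+r_j\,\cdot)-u_{B^j}\big),\qquad V(z)=r_j^2\alpha_j^{-2}W(u_{B^j}+\alpha_jz), \]
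and gives the claim for $j+1$. Letting $j\to\infty$ we find $|u(x)-u_{B_r}|\le C_1\alpha$.
\end{proof}

\section{The variational problem}\label{s:var}

We now assume Hypotheses \ref{h1}--\ref{h3}. Cover $\overline\Omega\cap\{|s|\le L\}$ by finitely many patches and join them by chains of balls. This gives a bounded connected open set $Q$, with $\Omega\cap\{|s|\le L\}\subset Q\subset\Omega$, which is a finite union of Lipschitz domains. The theorems of Poincar\'e and Rellich hold on $Q$. The translates $Q_k=Q+(kL,0)$ cover $\Omega$ with bounded overlap, and consecutive ones intersect.

\begin{lemma}\label{apriori}
If $u\in\cA$ and $J_\Omega(u)\le E_0$, then $\|u\|_{W^{1,2}(Q_k)}\le C(E_0)$ for all $k$.
\end{lemma}

\begin{proof}
Let $G(r)=\int_0^r\sqrt{\underline W}$ and $g=\min\{G(|u|),N\}$. Then $|\nabla g|\le\sqrt{W(u)}\,|\nabla u|$, so $\int_\Omega|\nabla g|\le E_0$. By the $L^1$ Poincar\'e inequality, the means $g_k$ of $g$ on $Q_k$ satisfy $\sum_k|g_{k+1}-g_k|\le CE_0$. Moreover $\lim_{k\to\infty}g_k\le G(|a_+|)$. Letting $N\to\infty$, we get $\int_{Q_k}G(|u|)\le C(E_0)$. As $G(r)\to\infty$, it follows that $|u|\le C(E_0)$ on half of $Q_k$. Poincar\'e's inequality finishes the proof.
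\end{proof}

\begin{proposition}\label{exist}
After translations by multiples of $L$, every minimizing sequence in $\cA$ has a subsequence that converges weakly in $W^{1,2}_{\rm loc}(\overline\Omega)$ to a minimizer in $\cA$.
\end{proposition}

\begin{proof}
The class $\cA$ is clearly nonempty. By Rellich's theorem and Fatou's lemma, if $w_j$ is bounded in $W^{1,2}(Q)$ and $J_Q(w_j)\to0$, then
\begin{equation}\label{well}
\min_\pm\|w_j-a_\pm\|_{L^2(Q)}\to0 .
\end{equation}
Let $u_j$ be minimizing, and let $\eta=\frac14|a_+-a_-|\,|Q_0\cap Q_1|^{1/2}$. Label $k$ with the sign $\pm$ if $\|u_j-a_\pm\|_{L^2(Q_k)}\le\eta$. An index has at most one label, and consecutive indices cannot have opposite labels. By \eqref{well} and Lemma \ref{apriori}, an unlabeled index has $J_{Q_k}(u_j)\ge\delta$, with $\delta>0$ independent of $j$ and $k$. So the number of unlabeled indices is bounded.

Along a subsequence, the unlabeled indices form a fixed number of groups of bounded diameter, whose mutual distances tend to infinity. The label is constant between consecutive groups. It is $-$ before the first group and $+$ after the last. Along a further subsequence, some group therefore has $-$ on its left and $+$ on its right. Translate this group to the origin, and let $u$ be a weak limit. Then $J_\Omega(u)\le\inf_\cA J_\Omega$, and $\|u-a_\pm\|_{L^2(Q_k)}\le\eta$ for all large $\pm k$. Since $J_{Q_k}(u)\to0$ as $|k|\to\infty$, \eqref{well} shows that $u\in\cA$.
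\end{proof}

\section{Removing the singular set}\label{s:removing}

\subsection{The growth forced by a singularity}

\begin{proposition}\label{singular}
Let $W\ge0$ be continuous, and let $u$ be a $\Lambda$-minimizer in $B_R$ that is not essentially bounded near $0$. Then $|u_{B_r}|\to\infty$ as $r\to0$, and \eqref{G} fails.
\end{proposition}

\begin{proof}
We begin with the usual monotonicity formula (cf.\ \cite{su,a}). Let $E(r)=J_{B_r}(u)$. For $n\ge3$, comparison with $u(rx/|x|)$ gives, for a.e.\ $r$,
\[ (n-2)E(r)\le(1+\Lambda r)\Big(rE'(r)-\frac r2\int_{\partial B_r}|\partial_ru|^2\Big). \]
Hence
\[ \frac{\mathrm d}{\mathrm dr}\Big(e^{(n-2)\Lambda r}r^{2-n}E(r)\Big)\ge\frac12r^{2-n}\int_{\partial B_r}|\partial_ru|^2 , \]
which is trivially true for $n=2$ as well. Thus, for some $\alpha>0$,
\begin{equation}\label{mono}
r^{2-n}E(r)\le\alpha^2\ \text{ for }r\le R,\qquad\int_{B_R}|x|^{2-n}|\partial_ru|^2\dd x<\infty .
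\end{equation}
The conclusion of Proposition \ref{pointwise} fails for every $r$. So for all small $r$,
\begin{equation}\label{fail}
\max_{|z-u_{B_r}|\le K_0\alpha}W(z)>\varepsilon_0\alpha^2r^{-2}.
\end{equation}
This proves the first assertion.

Write $r=e^{-t}$, and let $\mu(t)$ be the mean of $u$ over $\partial B_r$. By \eqref{mono}, $|\mu(t)-u_{B_r}|\le C\alpha$ and $\dot\mu\in L^2(t_0,\infty)$ for large $t_0$. Put $f(t)=|\mu(t)|+(C+K_0)\alpha$. Then $f\to\infty$ and $\dot f\in L^2(t_0,\infty)$, so $f/t\in L^2(t_0,\infty)$ by Hardy's inequality. By \eqref{fail}, $\Phi(f(t))\ge t$ for $t\ge t_0$, if $t_0$ is large enough. Therefore
\[ \int_{f(t_0)}^\infty\frac{r\dd r}{\Phi(r)}\le\int_{t_0}^\infty\frac{f|\dot f|}{\Phi(f)}\dd t\le\|f/t\|_{L^2}\|\dot f\|_{L^2}<\infty.\qedhere \]
\end{proof}

Outside a set of zero capacity, every point is a Lebesgue point of a $W^{1,2}$ function, and sets of zero capacity have dimension at most $n-2$ \cite[Chapters 5 and 6]{ah}. So Proposition \ref{singular}, with $\Lambda=0$, proves the first half of Theorem \ref{local}.

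\subsection{The boundary and the ends}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{exist} provides a minimizer. Let $u$ be any minimizer. Near an interior point it is a $0$-minimizer. Near a boundary point choose orthonormal coordinates in which $\Omega=\{x_n>\psi(x')\}$, with $\psi(0)=0$ and $\nabla\psi(0)=0$, and put
\[ U(x)=u(x',|x_n|+\psi(x')). \]
The flattening has Jacobian $1$ and changes the energy density by a factor $1+O(|x|)$. Each half of a competitor for $U$ yields a competitor for $u$, because no boundary values are prescribed on $\partial\Omega$. So $U$ is a $\Lambda$-minimizer in some $B_R$, where $\Lambda$ and $R$ depend only on the chart.

Extend $u$ to a map in $W^{1,2}_{\rm loc}(\R^n)$. By Proposition \ref{singular}, no point of the closed set $\Sigma$ is a Lebesgue point of the extension, and $\Sigma=\varnothing$ under \eqref{G}. Outside $\Sigma$, smooth variations show that $u$ is a weak solution of the Neumann problem with a locally bounded right-hand side. By linear theory, $u\in C^2(\Omega\setminus\Sigma)\cap C^1(\overline\Omega\setminus\Sigma)$.

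Next we consider the end $s\to+\infty$. Fix $\alpha$ with $0<K_0\alpha<\frac12$. At each point of $\overline\Omega\cap\{0\le s\le L\}$ take a chart and a radius $r$ such that $\Lambda r\le\varepsilon_0$ and $r^2W\le\varepsilon_0\alpha^2$ on $\{|z-a_+|\le1\}$. Finitely many of the balls $B_{r/2}$ cover this compact set. In each chart, the energy of $u(\cdot+kL,\cdot)$ tends to $0$ and its mean tends to $a_+$ as $k\to\infty$. Proposition \ref{pointwise} gives $|u-a_+|\le2K_0\alpha$ for all large $s$. The other end is treated in the same way. Since $\alpha$ is arbitrarily small, $\Sigma$ is compact and the limits in \eqref{bvp} are uniform. This proves (1) and (2).

For (3), let $w=u-a_+$. There are $s_0$ and $\mu,c>0$ such that $W_u(u)\cdot w\ge\mu^2|w|^2$ and $W(u)\ge c|w|^2$ for $s\ge s_0$. In particular $w\in W^{1,2}(\Omega\cap\{s>s_0\})$. Let $\xi=\chi(s)\min\{e^{\mu s/2},N\}$, where the cut-off $\chi$ vanishes for $s\le s_0$ and equals $1$ for $s\ge s_0+1$. Testing the system with $\xi^2w$ gives $\mu^2\int\xi^2|w|^2\le\int|\nabla\xi|^2|w|^2$. Letting $N\to\infty$, we obtain $\int_{\{s>s_0\}}e^{\mu s}|w|^2<\infty$. Since $|\Delta w|\le C|w|$, local estimates for the Neumann problem give the pointwise decay.
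\end{proof}

\begin{remark}
Assume \eqref{AF}, with $|a_\pm|<M$. Then $W\ge\underline W(M)>0$ for $|z|\ge M$, so Hypothesis \ref{h2} holds. Projecting a minimizer radially onto $\{|z|\le M\}$ lowers its energy by at least $\frac12\int|\nabla(|u|-M)^+|^2$. Hence $|u|\le M$ and $\Sigma=\varnothing$.
\end{remark}

\section{Unbounded minimizers}\label{s:examples}

To prove Theorem \ref{example} we start from a potential on $\R^2$ whose minimizers cover an open set. We add a third variable, and place high barriers on thin tubes parallel to the new axis. A continuous map that winds around a tube must cross it. We show that escaping to infinity along the tube is cheaper.

\subsection{The potential}
Let $\Omega=\{|y|<2+\sin s\}$. If $n=2$, put $\omega=\Omega$. If $n\ge3$, put $\omega=\{(s,\varrho):0<\varrho<2+\sin s\}$. Let
\[ W_0(v)=(v_1^2-1)^2+(v_2-v_1^2+1)^2,\qquad v\in\R^2. \]
Its zeros $(\pm1,0)$ are nondegenerate, and $1+W_0$ is comparable to $1+v_1^4+v_2^2$. By Theorem \ref{main} its minimizers are classical. They are smooth in $\overline\Omega$, and real analytic in $\Omega$ by \cite{morrey}.

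\begin{lemma}\label{rank}
For $n\ge3$ and any potential satisfying Hypotheses \ref{h1} and \ref{h2}, minimizers depend only on $(s,|y|)$. So for all $n\ge2$ we may regard them as maps on $\omega$. Every minimizer $v$ for $W_0$ has $\det\nabla v\ne0$ somewhere in $\omega$.
\end{lemma}

\begin{proof}
For a.e.\ $\vartheta\in\mathbb S^{n-2}$ the map $u_\vartheta(s,y)=u(s,|y|\vartheta)$ belongs to $\cA$; the axis is removable because its codimension is at least $2$. The average of $J_\Omega(u_\vartheta)$ over $\vartheta$ is $J_\Omega(u)$ minus the angular part of the Dirichlet energy. By minimality this part vanishes.

Suppose that $\nabla v$ has rank at most one throughout $\Omega$. Near a point where $\nabla v\ne0$ we can write $v=\gamma(f)$, with $f$ scalar and $\gamma$ a curve of unit speed. Then
\[ \gamma'(f)\Delta f+\gamma''(f)|\nabla f|^2=\nabla W_0(\gamma(f)). \]
If $\gamma''\equiv0$, then by analyticity $v(\Omega)$ lies in a line, which must be $\{v_2=0\}$. The second equation of the system then gives $v_1^2\equiv1$, which is impossible.

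Otherwise $|\nabla f|^2$ is a function of $f$ on an open set. There $\nabla|\nabla v_1|^2\wedge\nabla v_1=0$, and by analyticity this holds in $\overline\Omega$. Let $\Gamma$ be a meridian of $\partial\Omega$, with curvature $k_\Gamma$. Along $\Gamma$ the vector $\nabla v_1$ is tangent to $\Gamma$, and differentiating the Neumann condition gives $\big|\partial_n|\nabla v_1|^2\big|=2|k_\Gamma||\nabla v_1|^2$. Hence $k_\Gamma|\nabla v_1|^3=0$ on $\Gamma$. The zeros of $k_\Gamma$ are isolated, so $v_1$ is constant on $\Gamma$. This contradicts the limits in \eqref{bvp}.
\end{proof}

Fix $\kappa\in(0,1)$ and $q$ with $2+2\kappa<q<p$. Fix a smooth nonincreasing function $\beta$, equal to $1$ on $[0,\frac34]$ and to $0$ on $[1,\infty)$. For a finite set $Z\subset\R^2\setminus\{(\pm1,0)\}$ and a large number $H$, put
\[ \br h=(H^2+h^2)^{1/2},\qquad\lambda(h)=\br h^{-1-\kappa},\qquad M(h)=e^{\br h^q}, \]
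\begin{equation}\label{W}
W(v,h)=W_0(v)+\frac{h^2}{1+h^2}+M(h)\,\beta\Big(\frac{\dist(v,Z)}{\lambda(h)}\Big).
\end{equation}
For large $H$ this potential is smooth and has the wells and bounds stated in Theorem \ref{example}. We call its last term the \emph{barrier}, and set
\[ \cT=\{(v,h):\dist(v,Z)\le\lambda(h)/2\}. \]
Note that $|\lambda'|\le2\lambda/H$. In the next two subsections, constants may depend on $Z$, $\kappa$ and $q$ but not on $H$, and $J_D$ denotes the two-dimensional energy on a disc $D$.

\subsection{Filling a loop}
For a $C^1$ loop $\gamma=(v,h)$ on $\partial B_r\subset\R^2$, $r\le1$, let $\bar\gamma=(\bar v,\bar h)$ be its mean, and let
\[ \sigma=\int_0^{2\pi}\Big(\frac12|\partial_\theta\gamma|^2+r^2W(\gamma)\Big)\dd\theta . \]
The diameter of the loop is at most $C\sqrt\sigma$.

\begin{lemma}\label{fill}
There is $c_1>0$ such that the following holds for large $H$.
\begin{enumerate}
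\item Suppose that $\sigma\le c_1$ and that $\gamma$ avoids $\cT$. Let $d$ be the winding number of $v$ about a point $\zeta\in Z$ nearest to $\bar v$. Then $\gamma$ has a $W^{1,2}$ extension $w$ with $J_{B_r}(w)\le C(\sigma+r^2+|d|\br{\bar h}^{-\kappa})$.
\item If $\sigma\le c_1\lambda(\bar h)^2$, then $\gamma$ has an extension with $J_{B_r}(w)\le C(\sigma+r^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $100\delta\le1$ be a lower bound for the distances between points of $Z$, and take $H$ so large that $\lambda\le\delta$. Choose $c_1$ so that the diameter of the loop is at most $\delta$ in both cases, and at most $\lambda(\bar h)/100$ in case (2). In all the constructions below, the first two terms of \eqref{W} contribute at most $C(\sigma+r^2)$. If $|\bar v-\zeta|\ge3\delta$, the cone over $\gamma$ with vertex $\bar\gamma$ misses the barrier and is the required extension. So assume $|\bar v-\zeta|<3\delta$; the other points of $Z$ then play no role. Let $h_*$ be the value of least modulus taken by $h$ on the loop.

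(1) Write $v-\zeta=\varsigma\lambda(h)e^{i\phi}$, where $\varsigma>\frac12$ and $\phi-d\theta$ is periodic, with mean $\phi_0$. If $d\ne0$, put $\varsigma_*=1$. If $d=0$, let $\varsigma_*$ be the value of $\varsigma$ closest to $1$. In both cases $\varsigma_*$ lies between $\varsigma(\theta)$ and $1$, and $\varsigma_*\le2\varsigma(\theta)$, for every $\theta$. Moreover
\[ |\varsigma-\varsigma_*|\lambda(h)\le C\sqrt\sigma . \]
For $d\ne0$ this holds because $\zeta$ is in the convex hull of the values of $v$, so that $|v-\zeta|\le C\sqrt\sigma$. For $d=0$ it follows by comparing with a point where $\varsigma=\varsigma_*$.

On $B_r\setminus B_{r/2}$, move $\varsigma$ linearly to $\varsigma_*$, keeping $h$ and $\phi$ fixed. On $B_{r/2}\setminus B_{r/4}$, move $h$ linearly to $h_*$ and $\phi$ linearly to $d\theta+\phi_0$, keeping $\varsigma=\varsigma_*$. The barrier does not increase along either homotopy. We have $\varsigma_*^2\lambda(h_*)^2\int|\phi'|^2\le C\sigma$ and $2\pi d^2\le\int|\phi'|^2$. By Wirtinger's inequality, the Dirichlet energy of both homotopies is at most $C\sigma$.

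If $d=0$, we have reached a constant, and we extend by it. If $d\ne0$, put $t=\log(r/(4|x|))$ and define, in $B_{r/4}$,
\[ w=\big(\zeta+\lambda(k(t))e^{i(d\theta+\phi_0)},\,k(t)\big),\qquad\dot k=\pm|d|\lambda(k),\quad k(0)=h_*, \]
with the sign that makes $|k|$ increase. The barrier vanishes on this map. Its Dirichlet energy is at most
\[ C\int_0^\infty d^2\lambda(k)^2\dd t=C|d|\int_{|h_*|}^\infty\lambda(h)\dd h\le C|d|\br{\bar h}^{-\kappa}. \]

(2) If $\gamma$ avoids $\cT$, then $d=0$ and (1) applies. Otherwise the barrier equals $M(h)$ along the whole loop. It therefore does not increase along the segments from $\gamma(\theta)$ to $(\bar v,h_*)$, and we take the cone with this vertex.
\end{proof}

\subsection{Continuous minimizers avoid the axes of the tubes}

\begin{proposition}\label{avoid}
Fix $Z$, a compact set $\cK\subset\omega$ and $E_0>0$. If $H$ is large enough, then every minimizer $u=(v,h)$ for \eqref{W} that is continuous in $\omega$ and has $J_\Omega(u)\le E_0$ satisfies $v(\cK)\cap Z=\varnothing$.
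\end{proposition}

\begin{proof}
Constants may now depend on $\cK$ and $E_0$ too. Fix $\rho\in(0,1)$ such that the closed $2\rho$-neighborhood of $\cK$ lies in $\omega$. The map $u$ is smooth there. For discs $D$ in this neighborhood, $J_D(u)\le C$, and $J_D(u)\le CJ_D(w)$ whenever $w=u$ on $\partial D$; for $n\ge3$, rotate $w$ about the axis. Suppose that $v(x_1)\in Z$ for some $x_1\in\cK$.

\emph{Step 1: choice of a center.} Put $T(b)=b^q/8$. Given $x_j$ with $u(x_j)\in\cT$, let $b_j=\br{h(x_j)}$. If there is a point within distance $e^{-T(b_j)}$ of $x_j$ at which $u\in\cT$ and $\br h\ge2b_j$, call it $x_{j+1}$. The total displacement is at most $\sum_{j\ge0}e^{-T(2^jH)}<\rho$. As $h$ is locally bounded, the process stops at a point $x_0$. With $b_0=\br{h(x_0)}\ge H$ and $T=T(b_0)$, we have
\begin{equation}\label{top}
u(x_0)\in\cT,\qquad u\notin\cT\ \text{ on }\ B_{e^{-T}}(x_0)\cap\{\br h\ge2b_0\}.
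\end{equation}

For $r=e^{-t}\le\rho$, let $\sigma(t)$ and $\bar u(t)=(\bar v(t),\bar h(t))$ refer to the loop $u|_{\partial B_r(x_0)}$. Put $b(t)=\br{\bar h(t)}$ and $E(t)=J_{B_r(x_0)}(u)$. Then
\[ -\dot E\ge\sigma,\qquad|\dot{\bar u}|^2\le-C\dot E,\qquad E\le C. \]
Lemma \ref{apriori}, applied to the potential $W_0(v)+h^2/(1+h^2)$, bounds $\bar h$ on some circle of radius between $\rho/2$ and $\rho$. Hence $b(t)\le C(H+\sqrt t)\le C\sqrt t$ for $t\ge T$. Consequently, uniformly for $t\ge T$,
\begin{equation}\label{tiny}
e^{-2t}=o\big(\lambda(\bar h(t))^2\big),\qquad e^{-2t}=o\big(b_0^{-2-2\kappa}\big),\qquad\text{as }H\to\infty .
\end{equation}

\emph{Step 2: an alternative.} There is $c_2>0$ such that, for each $t\ge T$,
\begin{equation}\label{alt}
\sigma(t)\ge c_2\lambda(\bar h(t))^2\quad\text{or}\quad|u-u(x_0)|\le\lambda(\bar h(t))/10\ \text{ on the loop}.
\end{equation}
Indeed, suppose that $\sigma(t_1)<c_2\lambda_1^2$, where $\lambda_1=\lambda(\bar h(t_1))$. By Lemma \ref{fill}(2) and \eqref{tiny}, $E(t_1)\le Cc_2\lambda_1^2$. As long as $|\bar u(t)-\bar u(t_1)|\le\lambda_1/20$, we have
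\[ E(t)\le C(\sigma(t)+e^{-2t})\le C(-\dot E(t)+e^{-2t}). \]
For either Lemma \ref{fill}(2) applies, or $\sigma(t)\ge c_1\lambda_1^2/4\ge E(t_1)\ge E(t)$ if $c_2$ is small. Thus $E(t)\le Cc_2\lambda_1^2e^{-(t-t_1)/C}$. Summing over unit intervals gives $\int_{t_1}^t|\dot{\bar u}|\le C\sqrt{c_2}\,\lambda_1$. For small $c_2$ the bound $|\bar u(t)-\bar u(t_1)|\le\lambda_1/20$ therefore persists for all $t\ge t_1$. Since $\bar u(t)\to u(x_0)$, and the loop at $t_1$ has diameter at most $\lambda_1/20$, \eqref{alt} follows.

\emph{Step 3: a lower bound.} We claim that
\begin{equation}\label{lower}
\sigma(t)\ge c\,b_0^{-2-2\kappa}\qquad\text{for }T\le t\le2T .
\end{equation}
For such $t$ the second case of \eqref{alt} cannot occur. If it did, then by \eqref{top} the barrier would be at least $e^{(b_0-1)^q}\ge e^{4T}\ge r^{-2}$ on the whole loop, so that $\sigma(t)\ge1$ and the first case would hold anyway. Thus $\sigma(t)\ge c_2b(t)^{-2-2\kappa}$. This gives \eqref{lower} when $b(t)\le Nb_0$, where the constant $N\ge4$ is fixed below.

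Now let $b(t)>Nb_0$. We may assume that $\sigma(t)\le c_1$. Then $\br h\ge3b_0$ on the loop, so it avoids $\cT$ by \eqref{top}. Lemma \ref{fill}(1) gives
\begin{equation}\label{upper}
E(t)\le C\big(\sigma(t)+e^{-2t}+|d|(Nb_0)^{-\kappa}\big).
\end{equation}
We bound $E(t)$ from below in two ways. First, at later times $b$ descends from $3b_0$ to $2b_0$. While $b\ge2b_0$ the first case of \eqref{alt} holds, so $-\dot E\ge c\,b^{-1-\kappa}|\dot b|$. Hence $E(t)\ge c\,b_0^{-\kappa}$.

Second, let $\chi$ be a smooth function equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. By \eqref{top}, the form $\chi(\br h/b_0)\,\mathrm d\arg(v-\zeta)$ is smooth on the disc, and $|v-\zeta|\ge\lambda(h)/2$ on its support. By Stokes' theorem,
\[ 2\pi|d|\le\frac C{b_0}\int_{B_r(x_0)\cap\{2b_0\le\br h\le3b_0\}}\frac{|\nabla h||\nabla v|}{|v-\zeta|}\le Cb_0^\kappa E(t). \]
So $E(t)\ge c(1+|d|)b_0^{-\kappa}$, with $c$ independent of $N$. Fix $N$ so large that the last term of \eqref{upper} can be absorbed. Then \eqref{tiny} gives $\sigma(t)\ge c\,b_0^{-\kappa}$, and \eqref{lower} is proved.

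Integrating \eqref{lower}, we find
\[ C\ge E(T)\ge c\,b_0^{q-2-2\kappa}\ge cH^{q-2-2\kappa}, \]
which is false for large $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $v^*$ be a minimizer for $W_0$, with energy $E_*$. By Sard's theorem, almost every point of $\R^2$ is a regular value of $v^*|_\omega$ and lies outside $v^*(\partial\omega)\cup\{(\pm1,0)\}$. Let $Z_k$ be a finite set of such points that is $1/k$-dense in $\{|v|\le k\}$.

The preimage of $Z_k$ in $\omega$ is finite. Surround its points by discs of small radius $r$. For large $H$, the map $(v^*,0)$ misses the barrier outside these discs. On their boundaries $\sigma\le Cr^2$ and $|d|=1$. Filling them by Lemma \ref{fill}(1) shows that the minimal energy for \eqref{W} is at most $E_*+C(r^2+H^{-\kappa})$.

Let $\cK_k$ be compact sets exhausting $\omega$. Choose $H_k$ so large that the minimal energy is at most $E_*+1/k$, and that Proposition \ref{avoid} holds for $Z_k$, $\cK_k$ and $E_0=E_*+1$. Call the resulting potential $W_k$.

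Suppose that each $W_k$ has a minimizer $(v_k,h_k)$ with no singular point in $\omega$. Since $W_k\ge W_0$, the maps $v_k$ form a minimizing sequence for $W_0$. By Proposition \ref{exist}, after translations and along a subsequence, they converge weakly to a minimizer $v$. By Lemma \ref{rank}, $\det\nabla v(x_1)\ne0$ at some $x_1\in\omega$. By Fatou's lemma, on almost every small circle about $x_1$ a subsequence of $v_k$ is bounded in $W^{1,2}$, and so converges uniformly to $v$. Fix one such circle. For large $k$ in the subsequence, $v_k$ winds along it around every point of a fixed neighborhood of $v(x_1)$. Being continuous, $v_k$ takes a value in $Z_k$ inside the circle. This contradicts Proposition \ref{avoid}.

So for some $k$, every minimizer for $W_k$ has a singular point in $\omega$. For $n\ge3$, rotation of this point about the axis gives a sphere of dimension $n-2$ in $\Sigma$.
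\end{proof}

\subsection{Optimality of the integral condition}
Here minimality comes from Hardy's inequality. The method, and the restriction $n\ge7$, are those known for the equator map \cite{jk} and the Ginzburg--Landau vortex \cite{insz}.

\begin{proof}[Conclusion of the proof of Theorem \ref{local}]
\emph{Step 1: the map.} Let $\Psi(t)=\sup\{r:\Phi_0(r)\le t\}$, with $\sup\varnothing=0$. By Fubini's theorem,
\[ \int_1^\infty\frac{\Psi(t)^2}{t^2}\dd t\le\int_0^\infty\frac{2r\dd r}{\Phi_0(r)}<\infty . \]
Put
\[ \Psi_1(t)=\Psi(2t)+t^{1/4},\qquad g(t)=8\int_1^\infty\frac{\Psi_1(\tau)}{(t+\tau)^2}\dd\tau . \]
By Hilbert's inequality, $g\in L^2(0,\infty)$. The function $g$ decreases to $0$, and $g(t)\ge4\Psi_1(t)/t\ge1/t$ for $t\ge1$. Hence $\dot g=O(g/t)=O(g^2)$, and likewise $\ddot g=O(g^3)$. For $t\ge t_0$, with $t_0$ large, define $\lambda\ge1$ and $h$ by
\[ (n-1)\lambda^2=n-1+g^2+2(n-2)\int_t^\infty g^2,\qquad\dot h=(g^2-\dot\lambda^2)^{1/2},\quad h(t_0)=0 . \]
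Then $\lambda\to1$, $\dot\lambda=O(g^2)$, $\ddot\lambda=O(g^3)$, $\dot h\ge g/2$ and $\ddot h=O(g^2)$. So $\lambda=f(h)$ with $f''=O(g)$, and we may assume $|f''|\le1$. Also
\begin{equation}\label{height}
h(t)\ge tg(t)/4\ge\Psi(2t)+t^{1/4}\qquad\text{for }t\ge2t_0 .
\end{equation}

For $x=e^{-t}\vartheta$, $|\vartheta|=1$, let $u(x)=(\lambda(t)\vartheta,h(t))$, and let $R=e^{-t_0-1}$. The map $u$ is an embedding of the punctured ball. It is unbounded at $0$ and belongs to $W^{1,2}(B_R)$. A computation gives
\[ |x|^2\Delta u=-\big(P\vartheta,\,(n-2)\dot h-\ddot h\big),\qquad P=(n-1)\lambda+(n-2)\dot\lambda-\ddot\lambda\to n-1 . \]
The definition of $\lambda$ says that $P\dot\lambda+((n-2)\dot h-\ddot h)\dot h=0$. Hence $|x|^2\Delta u=P(-\vartheta,f'(h))$. For a second point $x_1$, with corresponding quantities $\lambda_1,\vartheta_1,h_1$, we get
\begin{align}
|x|^2\Delta u(x)\cdot(u(x_1)-u(x))&=P\big[\lambda_1(1-\vartheta\cdot\vartheta_1)-f(h_1)+f(h)+f'(h)(h_1-h)\big]\notag\\
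&\le\frac P2|u(x_1)-u(x)|^2 .\label{touch}
\end{align}
Since $n\ge7$, we can choose $t_0$ and a constant $\mu$ with $\frac12\sup P<\mu<(n-2)^2/8$.

\emph{Step 2: the potential.} For $0<|x|\le R$ put
\[ p_x(z)=\Delta u(x)\cdot(z-u(x))-\mu|x|^{-2}|z-u(x)|^2,\qquad S=\max\Big\{-1,\sup_xp_x\Big\}. \]
We have $p_x\le C|x|^{-2}=Ce^{2t}$. If $p_x(z)>-1$, then $|z-u(x)|\le C$. By \eqref{height}, either $t$ is bounded or $|z|>\Psi(2t)$, and in the latter case $\Phi_0(|z|)>2t$. So $S(z)\le Ce^{\Phi_0(|z|)}$. Locally in $z$ only a compact set of points $x$ contributes, so $S$ is continuous. By \eqref{touch}, $S=0$ on the closed set $\mathcal N=u(\overline B_R\setminus\{0\})$.

We construct a smooth $F$ with $S\le F\le S+1$ and $F=0$ on $\mathcal N$. By a partition of unity it suffices to do so locally. Near $z_0\notin\mathcal N$, take the constant $S(z_0)+\frac12$. Near $z_0\in\mathcal N$, write $z=u(x_1)+\nu$, with $\nu$ normal to the image of $u$ at $u(x_1)$. For the relevant compact set of points $x$, \eqref{touch} gives $p_x(u(x_1))\le-c|x-x_1|^2$, while $|\nabla p_x(u(x_1))-\Delta u(x_1)|\le C|x-x_1|$. Therefore, for a suitable $C'$,
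\[ p_x(z)\le-c|x-x_1|^2+\Delta u(x_1)\cdot\nu+C|x-x_1||\nu|\le\Delta u(x_1)\cdot\nu+C'|\nu|^2 . \]
The last expression is smooth in $z$ and vanishes on $\mathcal N$, so it serves as $F$ near $z_0$. Put $W=1+F$. Then $0\le W(z)\le Ce^{\Phi_0(|z|)}$.

\emph{Step 3: minimality.} Let $\psi\in W_0^{1,2}(B_R)$. Since $|\Delta u|\le C|x|^{-2}$, Hardy's inequality and the density of $C_c^\infty(B_R\setminus\{0\})$ give $\int(\nabla u\cdot\nabla\psi+\Delta u\cdot\psi)=0$. Also $W(u+\psi)-W(u)\ge p_x(u+\psi)$. Thus
\[ J_{B_R}(u+\psi)-J_{B_R}(u)\ge\int_{B_R}\Big(\frac12|\nabla\psi|^2-\mu\frac{|\psi|^2}{|x|^2}\Big)\dd x\ge0, \]
by Hardy's inequality with the constant $(n-2)^2/4$.
\end{proof}

\end{document}
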